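\documentclass[11pt, a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[british]{babel}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{fac}[theorem]{Fact}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}

\title{A short proof of the $H$-factor theorem\\ for graphs with small independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be an $h$-vertex graph with vertex arboricity $ar(H)$. Chen, Han, Wang and Yang proved that a graph on $n\in h\mathbb{N}$ vertices has an $H$-factor if its independence number is $o(n)$ and its minimum degree is at least $\left(\max\left\{1-\frac{2}{f(H)},\frac12\right\}+o(1)\right)n$, where $f(H)\in\{2ar(H)-1,2ar(H)\}$. We give a short proof of this theorem which quotes only the regularity lemma and Chernoff's bound. In particular, we reprove the clique factor theorems of Balogh--Molla--Sharifzadeh and Knierim--Su.
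\end{abstract}

\section{Introduction}

An \emph{$H$-tiling} of a graph $G$ is a family of pairwise vertex-disjoint copies of $H$ in $G$, and it is an \emph{$H$-factor} if no vertex of $G$ is left uncovered. The minimum degree that forces an $H$-factor is well understood. Hajnal and Szemer\'edi \cite{HS} found it for cliques. Alon and Yuster \cite{AY} showed that $(1-1/\chi(H)+o(1))n$ is enough for every $H$, and K\"uhn and Osthus \cite{KO} determined it up to an additive constant.

\subsection{Main result}

Balogh, Molla and Sharifzadeh \cite{BMS} asked how far the threshold for cliques drops when $\alpha(G)=o(n)$, and showed that for triangles it becomes $(1/2+o(1))n$. After work of Nenadov and Pehova \cite{NP}, Knierim and Su \cite{KS} proved that for $K_r$ with $r\ge4$ it becomes $(1-2/r+o(1))n$. Chen, Han, Wang and Yang \cite{CHWY} extended these upper bounds to all graphs, using the following parameter.

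\begin{defn}
The \emph{vertex arboricity} $ar(H)$ is the smallest number of parts in a partition of $V(H)$ into sets that induce forests. Put $f(H):=2ar(H)-1$ if there is such a partition with $ar(H)$ parts in which one part is independent and every other part is exactly twice as large as that part. Otherwise put $f(H):=2ar(H)$.
\end{defn}

\begin{theorem}[\cite{CHWY}]\label{main}
For every $h$-vertex graph $H$ and every $\mu>0$ there is $\alpha>0$ such that, for all large $n\in h\mathbb{N}$, every $n$-vertex graph $G$ with
\[
\delta(G)\ge\max\left\{\left(1-\tfrac{2}{f(H)}+\mu\right)n,\ \left(\tfrac12+\mu\right)n\right\}\quad\text{and}\quad\alpha(G)\le\alpha n
\]
has an $H$-factor.
\end{theorem}

Since $f(K_r)=r$, this includes the upper bounds of \cite{BMS} and \cite{KS}. Our aim is a short proof of Theorem~\ref{main} which assumes none of the results above.

\subsection{Proof strategy}

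As in \cite{CHWY,KS}, we use the absorption method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}, and we work with a reduced multigraph in which regular pairs of density above $1/2$ become double edges. Let $r=\max\{f(H),4\}$. Copies of $H$ are found along weighted cliques of this multigraph, which we call \emph{$r$-structures}. These go back to Erd\H{o}s, Hajnal, S\'os and Szemer\'edi \cite{EHSS}, and are the $K_r$-multi-embeddings of \cite{KS}. The proof becomes shorter in three places.

The first is the fractional tiling of the multigraph by $r$-structures. In \cite{CHWY} it is taken from \cite{KS}, where a fractional clique tiling is built in an auxiliary graph of Bollob\'as--Erd\H{o}s type and then transferred. We obtain a perfect fractional tiling from one exchange step in the multigraph itself (Lemma~\ref{exchange}). Improving an extremal tiling by local exchanges is a familiar idea, see \cite{Kom,KS}. For minimum degree just above $n/2$, Chen, Han and Yang \cite{CHY} have also tiled the multigraph directly.

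The second is divisibility. In \cite{CHWY} this is treated with the lattice-based machinery of \cite{HMWY} and four cases according to the value of $f(H)$. We return to the diamond paths of \cite{KS}, a form of the reachability of Lo and Markstr\"om \cite{LM}. What they require is that
\begin{quote}
\emph{every cut of the reduced multigraph is crossed by an $(r+1)$-structure.}
\end{quote}
The corresponding step in \cite{KS} also splits into cases. We prove it for all $r\ge4$ at once, by looking at a vertex with the fewest non-neighbours across the cut (Lemma~\ref{cut}).

The third is the absorbing set. Both \cite{CHWY} and \cite{KS} quote a lemma of Nenadov and Pehova \cite{NP}, which rests on Montgomery's robustly matchable bipartite graphs \cite{Mon}. We keep the random reservoir of \cite{NP}, but replace Montgomery's graph by a sequence in which reservoir vertices alternate with other vertices.

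Three further ingredients are borrowed, and are proved here in the form we need. Lemma~\ref{tree} is a version of \cite[Lemma 2.4]{EHSS}. The balancing in Fact~\ref{balance} and the use of a star in Claim~\ref{links}(b) are adapted from \cite{CHWY}.

\subsection{Basic notation and organization}

We write $[k]=\{1,\dots,k\}$, and $N(x)$ for the neighbourhood of $x$ in $G$. Copies of graphs need not be induced. Constants in a hierarchy $a\ll b\ll\cdots$ are chosen from right to left, each small enough in terms of those to its right. For a multiset $T$, the multiplicity of $v$ is denoted by $T(v)$. Sizes, sums and inclusions of multisets take multiplicity into account. Thus $T-u+2v$ is obtained from $T$ by removing one copy of $u$ and adding two copies of $v$.

Section~\ref{sec:main} derives Theorem~\ref{main} from an almost perfect tiling lemma and an absorbing lemma, and sets up the reduced multigraph. The two lemmas are proved in Sections~\ref{sec:almost} and~\ref{sec:abs}.

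\section{Proof of Theorem \ref{main}}\label{sec:main}

\subsection{Proof of the main result}

Call $H$ \emph{$r$-balanced} if $V(H)$ can be partitioned into independent sets $I_1,\dots,I_r$ of equal size such that $I_{2i-1}\cup I_{2i}$ induces a forest for each $i\le r/2$.

\begin{fac}\label{balance}
If $r=\max\{f(H),4\}$, then some disjoint union of copies of $H$ is $r$-balanced.
\end{fac}

\begin{proof}
If $r$ is even, then $V(H)$ splits into $r/2$ possibly empty sets inducing forests. Let $H_1$ consist of $r/2$ disjoint copies of $H$. Shifting the partition cyclically from copy to copy splits $H_1$ into $r/2$ induced forests, each of order $s:=h$. If $r$ is odd, then $r=f(H)$, so for some $s$ the graph $H_1:=H$ splits into $(r-1)/2$ induced forests of order $s$ and an independent set of size $s/2$.

Now take two disjoint copies of $H_1$. Properly colour the $i$th forest with colours $2i-1$ and $2i$ in the first copy, and interchange these colours in the second. If $r$ is odd, give colour $r$ to both copies of the independent set. Every colour is then used $s$ times.
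\end{proof}

An $n$-vertex graph $G$ is an \emph{$(r,\mu,\alpha)$-graph} if $\delta(G)\ge(1-2/r+\mu)n$ and $\alpha(G)\le\alpha n$. We may always assume $\mu<1$, and then
\begin{equation}\label{delete}
\text{deleting at most $\mu n/2$ vertices from such a graph leaves an $(r,\mu/2,2\alpha)$-graph.}
\end{equation}
A set $A\subseteq V(G)$ is \emph{$\xi$-absorbing} if $G[A\cup X]$ has an $H$-factor for every $X\subseteq V(G)\setminus A$ such that $|X|\le\xi n$ and $h$ divides $|A\cup X|$.

\begin{lemma}\label{almost}
Let $r\ge4$, let $H$ be $r$-balanced and let $\mu,\xi>0$. There is $\alpha>0$ such that, for large $n$, every $n$-vertex $(r,\mu,\alpha)$-graph has an $H$-tiling that misses at most $\xi n$ vertices.
\end{lemma}

\begin{lemma}\label{absorb}
Let $r\ge4$, let $H$ be $r$-balanced and let $\mu>0$. There are $\alpha,\xi>0$ such that, for large $n$, every $n$-vertex $(r,\mu,\alpha)$-graph has a $\xi$-absorbing set of size at most $\mu n/2$.
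\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
First let $H$ be any $r$-balanced graph with $r\ge4$, and let $G$ be an $(r,\mu,\alpha)$-graph on $n\in h\mathbb N$ vertices, where $1/n\ll\alpha\ll\xi\ll\mu,1/h$. Take a $\xi$-absorbing set $A$ from Lemma~\ref{absorb}. By \eqref{delete} and Lemma~\ref{almost}, some $H$-tiling of $G-A$ misses only a set $X$ of at most $\xi n$ vertices. As $h$ divides $n$, it divides $|A\cup X|$. So $G[A\cup X]$ has an $H$-factor, and hence so does $G$.

Now let $H$ and $G$ be as in the theorem, and put $r=\max\{f(H),4\}$. Then $G$ is an $(r,\mu,\alpha)$-graph. Let $H'$ be the $r$-balanced graph from Fact~\ref{balance}. By Lemma~\ref{almost}, $G$ contains a copy of $H'$. Delete from $G$ some of the copies of $H$ that form it, so that the number of remaining vertices is divisible by $|V(H')|$. By \eqref{delete} and the first paragraph, what remains has an $H'$-factor. Hence $G$ has an $H$-factor.
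\end{proof}

From now on $r\ge4$, and $H$ is a fixed $r$-balanced graph on $h=rs$ vertices.

\subsection{Regularity}

The \emph{density} of a pair of disjoint vertex sets is $d(X,Y)=e(X,Y)/(|X||Y|)$. The pair is \emph{$\eps$-regular} if $|d(X',Y')-d(X,Y)|\le\eps$ whenever $X'\subseteq X$, $Y'\subseteq Y$, $|X'|\ge\eps|X|$ and $|Y'|\ge\eps|Y|$. We use the degree form of Szemer\'edi's regularity lemma.

\begin{lemma}[{\cite[Theorem 1.10]{KSi}}]\label{reg}
For every $\eps>0$ there is $M$ with the following property. For every $\beta\in[0,1]$, every $n$-vertex graph $G$ has a spanning subgraph $G'$ and a vertex partition $V_0\cup V_1\cup\dots\cup V_k$ such that
\begin{itemize}
\item $k\le M$, $|V_0|\le\eps n$, and the clusters $V_1,\dots,V_k$ have a common size $m$;
\item $d_{G'}(x)>d_G(x)-(\beta+\eps)n$ for every vertex $x$;
\item in $G'$, every cluster is independent, and every pair of clusters is $\eps$-regular with density $0$ or at least $\beta$.
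\end{itemize}
\end{lemma}

Our multigraphs have no loops and at most two edges between any two vertices. It is convenient to count missing edges. Let $c(u,v)$ be $2$ minus the number of edges between $u$ and $v$, so that $c(v,v)=2$. For a set or multiset $T$ of vertices put $c(v,T)=\sum_{u\in T}c(v,u)$. A multigraph $R$ on $k\ge1$ vertices is \emph{$r$-dense} if
\[
c(v,V(R))<4k/r\quad\text{for every }v\in V(R).
\]

\begin{setting}\label{set}
Let $\beta=\mu/10$ and
\[
1/n\ll\alpha\ll1/M\ll\eps\ll\eta\ll\beta,1/h.
\]
Apply Lemma~\ref{reg} to an $n$-vertex $(r,\mu,\alpha)$-graph $G$, and note that $n/(2M)\le m\le n/k$. Let $d_{ij}$ be the density of $(V_i,V_j)$ in $G'$, with $d_{ii}=0$. The \emph{reduced multigraph} $R$ on $[k]$ has two edges between $i$ and $j$ if $d_{ij}\ge1/2+\beta$, one edge if $\beta\le d_{ij}<1/2+\beta$, and none otherwise.
\end{setting}

\begin{fac}\label{basic}
In Setting~\ref{set} the following hold.
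\begin{itemize}
\item[(i)] If $i,j\in[k]$ are distinct, $Y\subseteq V_j$ and $|Y|\ge\eps m$, then all but at most $\eps m$ vertices $x\in V_i$ satisfy $|N(x)\cap Y|\ge(d_{ij}-\eps)|Y|$.
\item[(ii)] $R$ is $r$-dense.
\end{itemize}
\end{fac}

\begin{proof}
If (i) failed, then the exceptional vertices and $Y$ would contradict $\eps$-regularity in $G'$. For (ii), counting the edges of $G'$ from $V_i$ to the other clusters gives $m^2\sum_jd_{ij}\ge m(\delta(G)-(\beta+2\eps)n)$. Hence $\sum_jd_{ij}>(1-2/r+\beta)k$. Now sum the inequality $c(i,j)\le2(1+\beta-d_{ij})$ over $j\in[k]$.
\end{proof}

\section{Almost perfect tilings}\label{sec:almost}

We state a tiling lemma for multigraphs and an embedding lemma, deduce Lemma~\ref{almost} from them, and prove them in Section~\ref{sec:related}.

\subsection{Fractional tilings}

\begin{defn}
Let $T$ be a multiset of vertices of a multigraph, with all multiplicities at most $2$. Call $v$ a \emph{single} of $T$ if $T(v)=1$, and a \emph{double} if $T(v)=2$. We say that $T$ is a \emph{structure} if any two distinct vertices of $T$ are adjacent and any two distinct doubles are joined by two edges. A structure of size $p$ is a \emph{$p$-structure}.
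\end{defn}

Every submultiset of a structure is a structure. A \emph{perfect fractional tiling} by a family of structures gives each member $T$ a weight $\omega(T)\ge0$ so that $\sum_T\omega(T)T(v)=1$ for every vertex $v$.

\begin{lemma}\label{frac}
Every $r$-dense multigraph has a perfect fractional tiling by $r$-structures.
\end{lemma}

\subsection{An embedding lemma}

A \emph{placement} of a graph $Q$ on a structure $T$ is a partition of $V(Q)$ into sets $Q_i$, one for each distinct vertex $i$ of $T$, such that $Q_i$ is independent if $i$ is a single and induces a forest if $i$ is a double.

The graph $H$ can be placed on every $r$-structure $T$: give $I_1\cup I_2,\ I_3\cup I_4,\dots$ to the doubles, and one of the remaining sets $I_j$ to each single. We always use such a placement for $H$, so the part at $i$ has $sT(i)$ vertices.

\begin{lemma}[Embedding lemma]\label{embed}
In Setting~\ref{set}, let a graph $Q$ with at most $h+1$ vertices be placed on a structure $T$ of $R$ with $|T|\le r+1$. For each $i\in T$ let $U_i\subseteq V_i$ have size at least $\eta m$. Then $G$ contains a copy of $Q$ in which each $Q_i$ lies in $U_i$.
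\end{lemma}

\subsection{Proof of Lemma \ref{almost}}

\begin{proof}[Proof of Lemma \ref{almost}]
Work in Setting~\ref{set} with $\eta\le\xi/3$, and let $\omega$ be the tiling of $R$ given by Lemma~\ref{frac}. For every $r$-structure $T$ we embed $\lfloor(1-\eta)\omega(T)m/s\rfloor$ copies of $H$ placed on $T$, one at a time and all disjoint. Together they need at most $(1-\eta)m\sum_T\omega(T)T(i)=(1-\eta)m$ vertices of $V_i$. So every cluster always has at least $\eta m$ unused vertices, and Lemma~\ref{embed} supplies the next copy.

Without the rounding we would cover exactly $(1-\eta)km$ vertices. There are at most $M^r$ choices of $T$, so at most $\eps n+\eta n+hM^r\le\xi n$ vertices are missed.
\end{proof}

\subsection{Proof of related lemmas}\label{sec:related}

\subsubsection{Proof of Lemma \ref{frac}}

The following exchange step is the source of all the structures we need.

\begin{lemma}\label{exchange}
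If $T$ is a structure and $c(v,T)\le3$, then there is a structure $T^+\subseteq T+2v$ of size $|T|+1$ in which every double of $T$ is still a double.
\end{lemma}

\begin{proof}
If $c(v,u)\le1$ for all $u\in T$, then $v\notin T$ and we take $T^+=T+v$. Otherwise $c(v,u)=2$ for some $u\in T$, possibly $u=v$. Then $u$ is a single and $c(v,T-u)\le1$. So $v$ is not in $T-u$, is adjacent to all of $T-u$, and is joined by two edges to each of its doubles. Take $T^+=T-u+2v$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{frac}]
Let $R$ be $r$-dense with $k$ vertices. Consider the perfect fractional tilings of $R$ by structures of sizes $1,\dots,r$. They form a compact set, which is non-empty since we may give weight $1$ to every $1$-structure. Let $w_p$ denote the total weight of the $p$-structures, and choose a tiling $\omega$ for which $(w_r,w_{r-1},\dots,w_1)$ is lexicographically largest. Let $S$ be a smallest structure of positive weight. Suppose for a contradiction that $|S|<r$, and fix $v\in S$. We have
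\[
\sum_T\omega(T)\ge\frac kr\qquad\text{and}\qquad\sum_T\omega(T)c(v,T)=c(v,V(R))<\frac{4k}{r}.
\]
So some $T$ of positive weight has $c(v,T)\le3$. Note that $|T|\ge|S|$. Lemma~\ref{exchange} gives a structure $T^+\subseteq T+2S$ of size $|T|+1$.

For a small $\theta>0$, lower $\omega(T)$ by $\theta$ and then lower $\omega(S)$ by $2\theta$. This makes room for weight $\theta$ on $T^+$.
\begin{itemize}
\item If $|T|<r$, raise $\omega(T^+)$ by $\theta$. Then $w_{|T|+1}$ grows, and $w_p$ is unchanged for $p>|T|+1$.
\item If $|T|=r$, raise $\omega(T^+-u)$ by $\theta/r$ for each of the $r+1$ elements $u$ of $T^+$, counted with multiplicity. This takes up the same room, since $\sum_{u\in T^+}(T^+-u)=rT^+$. As $|S|<r$, the value of $w_r$ grows by $\theta/r$.
\end{itemize}
Finally add weight to $1$-structures to make the tiling perfect again. In both cases the result contradicts the choice of $\omega$.
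\end{proof}

\subsubsection{Proof of Lemma \ref{embed}}

The next lemma will give us a forest with a large common neighbourhood.

\begin{lemma}\label{tree}
Let $q\ge2$, $\rho>0$ and $D=\lceil4(q+1)/\rho\rceil$. Let $U$ be a non-empty set of vertices of a graph $G$ with $\alpha(G[U])\le|U|/(2D)$. Let $(E_u)_{u\in U}$ be events with $\mathbb P(E_u\cap E_v)\ge\rho$ for all $u,v\in U$. Then every forest $F$ with at most $q$ vertices has a copy $F'$ in $G[U]$ with $\mathbb P\big(\bigcap_{u\in V(F')}E_u\big)\ge D^{-q}$.
\end{lemma}

\begin{proof}
We may assume that $F$ is a tree on exactly $q$ vertices. Let $J$ be an edge-maximal spanning subgraph of $G[U]$ with maximum degree at most $D$, and let $Y$ be the set of vertices of degree less than $D$ in $J$. By maximality $G[Y]\subseteq J$, so $G[Y]$ is $D$-colourable and $|Y|\le D\alpha(G[U])\le|U|/2$. Hence $e(J)\ge D|U|/4$.

Let $J^*$ be the random subgraph of $J$ induced by the vertices $u$ for which $E_u$ occurs. Then $\mathbb E\,e(J^*)\ge\rho D|U|/4\ge(q+1)|U|$. A subgraph of $J$ with more than $q|U|$ edges has a subgraph of minimum degree at least $q$, and so contains $F$. Repeatedly deleting an edge of a copy of $F$ shows that $J^*$ contains at least $e(J^*)-q|U|$ copies of $F$. So the expected number of copies in $J^*$ is at least $|U|$. But $J$ contains at most $|U|D^{q}$ copies of the tree $F$, so one of them lies in $J^*$ with probability at least $D^{-q}$.
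\end{proof}

\begin{proof}[Proof of Lemma \ref{embed}]
Let $q=h+1$ and $\rho=\beta^r$, let $D$ be as in Lemma~\ref{tree}, and put $\kappa=D^{-q}\le\beta/2$. Note that $D$ and $\kappa$ depend only on $\beta$ and $H$.

We embed $Q$ in at most $q$ steps. First we embed the parts at the singles, one vertex per step. Then we embed the parts at the doubles, one whole part per step. Consider a step that embeds vertices of $Q_i$ into $U_i$, and let $K$ be the set of $j\ne i$ for which $Q_j$ is not yet fully embedded. After the step we shrink each $U_j$ with $j\in K$ to the common neighbourhood in $U_j$ of the vertices just embedded. This makes vertices from different parts adjacent, so the process yields a copy of $Q$.

We show that each step can be made so that every $U_j$ keeps at least a $\kappa$-fraction of its vertices. If this has held so far, then all the sets have size at least $\kappa^q\eta m\ge(r+1)\eps m$. As $|K|\le r$, Fact~\ref{basic}(i) shows that
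\[
U:=\{u\in U_i:\ |N(u)\cap U_j|\ge(d_{ij}-\eps)|U_j|\text{ for all }j\in K\}
\]
has size at least $\eps m$. If $i$ is a single, then any unused vertex of $U$ will do, since $d_{ij}-\eps\ge\beta/2$.

If $i$ is a double, then so is every $j\in K$, and hence $d_{ij}-\eps\ge(1+\beta)/2$. So any two vertices of $U$ have at least $\beta|U_j|$ common neighbours in $U_j$. Pick $y_j\in U_j$ uniformly and independently for $j\in K$, and let $E_u$ be the event that $u$ is adjacent to every $y_j$. Then $\mathbb P(E_u\cap E_v)\ge\rho$ for all $u,v\in U$. Also $\alpha(G[U])\le\alpha n\le\eps m/(2D)$. By Lemma~\ref{tree}, some copy of $Q[Q_i]$ in $G[U]$ is completely joined to all the $y_j$ with probability at least $\kappa$. Its common neighbourhood therefore contains at least a $\kappa$-fraction of each $U_j$ with $j\in K$.
\end{proof}

\section{Absorbing}\label{sec:abs}

A \emph{connector} for distinct vertices $x,y$ of $G$ is a set $C\subseteq V(G)\setminus\{x,y\}$ such that $G[C\cup\{x\}]$ and $G[C\cup\{y\}]$ both have $H$-factors. We derive Lemma~\ref{absorb} from the following statement, which is proved in Section~\ref{sec:connect}.

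\begin{lemma}\label{connect}
For every $\mu>0$ there are $\alpha>0$ and $t\in\mathbb N$ such that, in every large $(r,\mu,\alpha)$-graph, any two vertices have a connector of size at most $t$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{absorb}]
Let $t$ be given by Lemma~\ref{connect} for $\mu/2$, choose $1/n\ll\alpha,\xi\ll p\ll\mu,1/t,1/h$, and let $G$ be an $n$-vertex $(r,\mu,\alpha)$-graph. By \eqref{delete} and Lemma~\ref{connect},
\begin{itemize}
\item[$(*)$] any two vertices have a connector of size at most $t$ that avoids any prescribed set of at most $\mu n/2$ vertices.
\end{itemize}
In particular, every vertex $x$ lies in a copy of $H$ whose other vertices avoid such a set. So we can greedily find at least $\mu n/(2h)$ disjoint $(h-1)$-sets, each forming a copy of $H$ with $x$. Call them the \emph{$x$-sets}.

Put each vertex into a set $Z$ independently with probability $p$. The number of $x$-sets inside $Z$ is binomial with mean at least $p^{h-1}\mu n/(2h)\ge2h\xi n$. By Chernoff's bound and a union bound, we can fix $Z$ with $|Z|\le2pn$ which, for every vertex $x$, contains at least $h\xi n$ of the $x$-sets.

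Add $|Z|$ arbitrary further vertices to $Z$ to get a set $P=\{v_1,\dots,v_{2|Z|}\}$, numbered so that $Z=\{v_2,v_4,\dots\}$. Let $\mathcal S$ be the family of $h$-subsets of $P$ in which any two indices differ by less than $2h$. Then $|\mathcal S|\le4^h|P|$.

For each $S=\{x_1,\dots,x_h\}\in\mathcal S$ in turn, choose a copy of $H$, with vertices $y_1,\dots,y_h$ say, and connectors $C_i$ for $x_i,y_i$ of size at most $t$. Choose all of these disjoint from $P$, from each other, and from everything chosen before. This is possible by $(*)$, because at most $4pn(1+4^hh(t+1))\le\mu n/2$ vertices are used in total. Let $A_S=\bigcup_{i}(C_i\cup\{y_i\})$. Then $G[A_S]$ has an $H$-factor. So does $G[A_S\cup S]$, which splits into the sets $C_i\cup\{x_i\}$ and $\{y_1,\dots,y_h\}$.

We claim that $A:=P\cup\bigcup_{S\in\mathcal S}A_S$, which has size at most $\mu n/2$, is $\xi$-absorbing. Let $X\subseteq V(G)\setminus A$ be such that $|X|\le\xi n$ and $h$ divides $|A\cup X|$. Greedily cover the vertices $x\in X$ by disjoint copies of $H$, using $x$-sets inside $Z$. This succeeds because fewer than $h\xi n$ vertices of $Z$ are used. Let $P'$ be the uncovered part of $P$. Its size $|A\cup X|-h|X|-\sum_S|A_S|$ is divisible by $h$. Cut $P'$, in the order of the indices, into blocks of $h$ vertices. As $P'$ contains $v_1,v_3,v_5,\dots$, successive indices in $P'$ differ by at most $2$, so every block belongs to $\mathcal S$. Take an $H$-factor of $G[A_S\cup S]$ for each block $S$, and of $G[A_S]$ for every other $S\in\mathcal S$. This completes an $H$-factor of $G[A\cup X]$.
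\end{proof}

\subsection{Proof of Lemma \ref{connect}}\label{sec:connect}

Connectors will be routed through the reduced multigraph by means of the next lemma, whose proof is in Section~\ref{sec:cut}.

\begin{lemma}\label{cut}
Let $R$ be an $r$-dense multigraph, where $r\ge4$.
\begin{itemize}
\item[(i)] Every vertex of $R$ is a single of some $r$-structure.
\item[(ii)] For every partition of $V(R)$ into non-empty sets $A$ and $B$, some $(r+1)$-structure meets both $A$ and $B$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{connect}]
Work in Setting~\ref{set} and let $t=4Mh$. Call a connector of size $h-1$ a \emph{link}. Links can be chained. Suppose that $u_0,\dots,u_q$ are distinct vertices, that $L_p$ is a link for $u_{p-1},u_p$ for each $p\in[q]$, and that these links are disjoint from each other and from $\{u_0,\dots,u_q\}$. Then $L_1\cup\dots\cup L_q\cup\{u_1,\dots,u_{q-1}\}$ is a connector for $u_0,u_q$ of size $qh-1$, since we can pair every $L_p$ with $u_{p-1}$, or every $L_p$ with $u_p$.

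Say that a vertex $x$ \emph{sees} $j\in[k]$ if $|N(x)\cap V_j|\ge\beta m/2$. By Lemma~\ref{cut}(i), fix for each $i\in[k]$ an $r$-structure $T_i$ in which $i$ is a single. Call $x\in V_i$ \emph{good} if it sees every $j\in T_i-i$. By Fact~\ref{basic}(i), all but at most $r\eps m$ vertices of each cluster are good.

\begin{claim}\label{links}
Let $W\subseteq V(G)$ with $|W|\le\eps m$.
\begin{itemize}
\item[(a)] For every $x\in W$ there are a good vertex $x'\notin W$ and a link for $x,x'$ avoiding $W$.
\item[(b)] If distinct $i,j$ lie in a common $(r+1)$-structure, then some good vertices $y\in V_i\setminus W$ and $x\in V_j\setminus W$ have a link avoiding $W$.
\item[(c)] If $x,y\in W$ are good vertices of the same cluster $V_i$, then for some $z\notin W$ there are disjoint links for $x,z$ and for $z,y$, both avoiding $W$.
\end{itemize}
\end{claim}

\begin{proof}
Every set to which we apply Lemma~\ref{embed} below has size at least $\beta^2m/4-(r+1)\eps m-h\ge\eta m$.

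(a) Let $B$ be the set of $j\in[k]$ that $x$ does not see. Then $d_G(x)\le(1-|B|/k+\beta/2+\eps)n$, so $|B|<2k/r$. The tiling $\omega$ of Lemma~\ref{frac} has total weight $k/r$ and satisfies $\sum_T\omega(T)\sum_{j\in B}T(j)=|B|$. Hence some $r$-structure $T$ has $\sum_{j\in B}T(j)\le1$. That is, $x$ sees all of $T$ except possibly one single.

Place $H$ on $T$ and embed it into good vertices outside $W$, using only neighbours of $x$ in the clusters that $x$ sees. Let $x'$ be a vertex of this copy, taken from the unseen cluster if there is one. The part at a single is independent in $H$, so $x$ is adjacent to all neighbours of $x'$ in the copy. Thus the other $h-1$ vertices form a link for $x,x'$.

(b) Let $T$ be the $(r+1)$-structure, and place $H$ on $T-i$. Form $Q$ by adding to $H$ a vertex $y$ adjacent to all of $H$, and put $y$ in the part at $i$. This part is $\{y\}$ if $i$ is a single of $T$, and induces a star if $i$ is a double. So $Q$ is placed on $T$. Embed $Q$ into good vertices outside $W$, and let $x$ be any vertex of the copy that lies in $V_j$. The $h-1$ vertices other than $x$ and $y$ form a link for them.

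(c) By Fact~\ref{basic}(i), all but at most $2r\eps m$ vertices $z\in V_i$ have at least $\beta^2m/4$ neighbours in each of the sets $N(x)\cap V_j$ and $N(y)\cap V_j$ with $j\in T_i-i$. Fix such a vertex $z\notin W$. Place $H$ on $T_i$ and embed it outside $W\cup\{z\}$, using only common neighbours of $x$ and $z$ in the clusters other than $V_i$. Since $i$ is a single, deleting from this copy one vertex of $V_i$ leaves a link for $x,z$. A link for $z,y$ that also avoids the first link is found in the same way.
\end{proof}

Now let $x,y$ be any two vertices of $G$. We apply the claim repeatedly, each time letting $W$ consist of $x$, $y$ and all vertices chosen so far. By (a), link $x$ to a good vertex $x'$ and $y$ to a good vertex $y'$. By Lemma~\ref{cut}(ii), there are distinct $i_1,\dots,i_\ell\in[k]$, where $\ell\ge1$, such that $x'\in V_{i_1}$, $y'\in V_{i_\ell}$, and any two consecutive terms lie in a common $(r+1)$-structure.

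Put $x_1=x'$ and $y_\ell=y'$. For each $p<\ell$, use (b) to link a good vertex $y_p\in V_{i_p}$ to a good vertex $x_{p+1}\in V_{i_{p+1}}$. Then, for each $p\le\ell$, use (c) to join $x_p$ to $y_p$ by two links. This gives a chain of $3\ell+1\le4M$ links from $x$ to $y$. So $|W|\le t+1\le\eps m$ throughout, and $x,y$ have a connector of size at most $t$.
\end{proof}

\subsection{Proof of Lemma \ref{cut}}\label{sec:cut}

\begin{proof}[Proof of Lemma \ref{cut}]
Let $k=|V(R)|$. If $T$ is a structure with $|T|\le r$, then $\sum_vc(v,T)<4k$, so $c(v,T)\le3$ for some $v$. Applying Lemma~\ref{exchange} repeatedly, we see that
\begin{equation}\label{grow}
\text{if $|T|\le r$, then some $(r+1)$-structure has all the doubles of $T$ as doubles.}
\end{equation}
To prove (i) for a vertex $v$, apply \eqref{grow} to $T=2v$ and then remove one copy of $v$.

For (ii), suppose first that some $a\in A$ and $b\in B$ are joined by two edges. Then we apply \eqref{grow} to the $4$-structure $2a+2b$. So assume that $c(a,b)\ge1$ for all $a\in A$ and $b\in B$. Let $z(v)$ be the number of non-neighbours of $v$ on the other side of the partition. Choose a vertex $b$ minimising $z$ over all of $V(R)$. By symmetry we may assume $b\in B$. Let $N$ be the set of neighbours of $b$ in $A$. Every $a\in A$ satisfies
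\[
c(a,B)=|B|+z(a)\ge|B|+z(b)=k-|N|,
\]
and therefore, since $r\ge4$,
\[
0\le c(a,N)<\frac{4k}{r}-(k-|N|)\le\frac{4|N|}{r}.
\]
Thus $N$ is non-empty and $R[N]$ is $r$-dense. By (i), $R[N]$ contains an $r$-structure $T$. Then $T+b$ is an $(r+1)$-structure meeting both $A$ and $B$.
\end{proof}

\end{document}
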